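\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\rr}{\mathfrak{r}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Frac}{Frac}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

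\title{Finite split embedding problems \\ over skew function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $H$ be a division ring of finite dimension over its centre $h$. Behajaina, Deschamps and Legrand solved the constant finite split embedding problems over $H(t)$ when $h$ is ample. We first solve all finite split embedding problems over $H(t)$, constant or not, when $h$ is henselian, real closed or pseudo algebraically closed. The result holds over every central division algebra over a function field with such a field of constants. We then show that this full analogue of Pop's theorem is false for general ample fields. If $h$ is pseudo real closed, it holds exactly when $H$ is commutative or is the algebra of Hamilton quaternions. Finally, we extend the theorem on constant problems to division rings of arbitrary dimension, under a condition which is automatic in finite dimension and which cannot be omitted.
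\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

\subsection{Inverse Galois theory over division rings}

An extension $L/H$ of division rings is {\it Galois}, in the sense of Artin, if $H$ is the ring of invariants of the group of $H$-automorphisms of $L$ (see \cite[Chapter 3]{Coh95}). The questions of inverse Galois theory therefore make sense over any division ring. Their study was started by Deschamps and Legrand \cite{DL20}. They realize every finite group over the rational function ring $H(t)$, with $t$ central, when $H$ is finite-dimensional over its centre and this centre contains an ample field\footnote{Fields are commutative in this article. A field $k$ is {\it ample} if every smooth $k$-curve with a rational point has infinitely many. It is {\it henselian} if it carries a non-trivial henselian valuation, of any rank. It is {\it pseudo algebraically closed} (PAC) if every geometrically integral $k$-variety has a rational point, and {\it pseudo real closed} (PRC) if this holds for those varieties which have a smooth point over every real closure of $k$. Henselian, real closed, PAC and PRC fields are ample. The field $\Qq^{\rm tr}$ of totally real numbers is PRC. See \cite{Pop96, Jar11}.}. Behajaina \cite{Beh21} removed the dimension hypothesis and allowed a twist by an automorphism of finite order. Other base rings are treated in \cite{ALP20, Des21, Ass25}.

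\subsection{Finite embedding problems}

A {\it finite embedding problem} over a division ring $D$ with infinite centre is an epimorphism $\alpha : G \to \Gal(M/D)$, with $G$ finite and $M/D$ Galois. It is {\it split} if it has a section. A {\it solution} is a Galois extension $E/D$ containing $M$, together with an isomorphism $\Gal(E/D) \cong G$ which turns $\alpha$ into the restriction map. A problem $G \to \Gal(L/H)$ over $H$ induces a problem $G \to \Gal(L(t)/H(t))$ over $H(t)$. The latter is called {\it constant}, and its solutions are the {\it geometric solutions} of the former.

By a theorem of Pop \cite{Pop96} (see also \cite{HJ98b, HS05}), if $h$ is an ample field, then {\it every} finite split embedding problem over $h(t)$ has a solution. It is in this generality that the theorem gives information on the absolute Galois group of $h(t)$. The statement one would like to have for a division ring $H$ with ample centre is thus:

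\vspace{1mm}

\noindent
(P) {\it Every finite split embedding problem over $H(t)$ has a solution.}

\vspace{1mm}

\noindent
Behajaina, Deschamps and Legrand \cite[th\'eor\`eme 1.2]{BDL22} prove this with two restrictions: the problem is constant, and $H$ is finite-dimensional over its centre. They also give a twisted version \cite[th\'eor\`eme 4.1]{BDL22}. Ampleness was later removed for abelian kernels by Legrand \cite{Leg21}, and for nilpotent kernels over finite fields by Fehm and Legrand \cite{FL20}. These results keep both restrictions.

\subsection{Content of the article}

We examine the two restrictions, and obtain three results.

Firstly, we remove the restriction to constant problems for three classical families of ample fields, in every characteristic:

\begin{theorem} \label{thm:A}
Let $H$ be a division ring of finite dimension over its centre $h$. If $h$ is henselian, real closed or PAC, then every finite split embedding problem over $H(t)$ has a solution.
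\end{theorem}

Our precise result is Theorem \ref{thm:main}. It applies to every central division algebra over a function field in one variable over such a field, for example over a $p$-adic curve. Over an arbitrary ample field, it solves $G \to \Gal(M/D)$ as soon as the index of $M$ can be read off from the completions of its centre, which is the case for constant problems.

By \cite{DL20, BDL22}, the task is to solve a commutative problem by a field over which $M$ remains a division ring. For constant problems, this is achieved in \cite{BDL22} by making one place split completely. In general, $M$ may be split at every place (see \S\ref{ssec:final}). Moreover, being a division ring is not an existential property, so the usual specialization argument for ample fields does not preserve it. We make a Gauss valuation split instead, and we control the specialization through a degree bound for zero divisors (Lemma \ref{lem:bound}) and a smoothness property of spaces of modules (Proposition \ref{prop:index}).

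Secondly, we show that (P) fails for some ample centres, by deciding it over PRC fields:

\begin{theorem} \label{thm:B}
Let $H$ be a division ring of finite dimension over its centre $h$, and assume that $h$ is PRC. Then {\rm (P)} holds if and only if $H=h$ or $H$ is the quaternion algebra $(-1,-1)_h$.
\end{theorem}

For example, if $H$ is the quaternion algebra $(-1,\sqrt{2})$ over $\Qq^{\rm tr}$, there is a split embedding problem over $H(t)$, with $G$ dihedral of order $8$, which has no solution. Theorem \ref{thm:prc} shows more precisely that, over PRC fields, the above condition on the index of $M$ is necessary as well as sufficient for all split problems above $M/H(t)$ to be solvable. We do not determine all the ample fields for which Theorem \ref{thm:A} holds.

Thirdly, we remove the dimension hypothesis for constant problems:

\begin{theorem} \label{thm:C}
Let $H$ be any division ring with ample centre and $\alpha : N \rtimes \Gamma \to \Gamma = \Gal(L/H)$ a finite split embedding problem. Let $\Gamma_0$ be the kernel of the action of $\Gamma$ on the centre $\ell$ of $L$.

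\noindent
{\rm 1)} If $\Gamma_0$ centralizes $N$, then $\alpha$ has a geometric solution.

\noindent
{\rm 2)} The converse holds if $L$ is a directed union of $\ell$-subalgebras of finite dimension prime to $|N|$.

\noindent
{\rm 3)} There is a division ring with henselian centre over which a split problem $S_3 \to \Zz/2\Zz$ has no geometric solution.
\end{theorem}

In finite dimension, $\Gamma_0$ is trivial by the Skolem--Noether theorem. A twisted form of 1), which contains \cite[th\'eor\`eme 4.1]{BDL22}, is given in Theorem \ref{thm:twisted}.

\section{Preliminaries} \label{sec:prelim}

This section gathers what we need on Galois extensions, function fields and ultrapowers.

\subsection{Extensions of division rings} \label{ssec:ext}

We write $Z(E)$ for the centre of a ring $E$. Let a finite group $G$ act on a division ring $E$, and set $D=E^G$. Then $[E:D] \leq |G|$, on the left and on the right. The action is {\it outer} if no non-trivial element of $G$ acts as an inner automorphism. In that case, $[E:D]=|G|$, we have $\Gal(E/D)=G$, and the usual Galois correspondence holds. Moreover, the centralizer of $D$ in $E$ is $Z(E)$, so that $Z(D)=Z(E)^G$. See \cite[\S3.3]{Coh95}.

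If $Z(D)$ is infinite, every Galois extension $E/D$ with finite group is outer. Indeed, the centralizer $C$ of $D$ is an infinite division ring and $C^\times/Z(E)^\times$ is finite, which forces $C=Z(E)$. Thus a solution to $\alpha : G \to \Gal(M/D)$ is the same as a division ring $E \supseteq M$ with an outer action of $G$, which extends the action on $M$ given by $\alpha$ and satisfies $E^{\ker(\alpha)}=M$.

If $D$ is finite-dimensional over $f=Z(D)$ and $M/D$ is Galois with finite group, then $M=D \otimes_f Z(M)$ and $\Gal(M/D)=\Gal(Z(M)/f)$ (see \cite{DL20} and \cite[th\'eor\`eme 2.2]{BDL22}). In the opposite direction, we have the following variant of \cite[lemme 2.1.1]{Beh21}:

\begin{lemma} \label{lem:central}
Let $M/D$ be an outer Galois extension with finite group $\Gamma$, and let $G=N \rtimes \Gamma$ be finite. Let $\ell$ be a $\Gamma$-stable subfield of $Z(M)$, and assume that the kernel $\Gamma_0$ of the action on $\ell$ centralizes $N$. Let a field $e$ be a solution to
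$N \rtimes (\Gamma/\Gamma_0) \to \Gal(\ell/\ell^\Gamma)$.
If $E=M \otimes_\ell e$ has no zero divisors, then $E$ is a solution to $G \to \Gal(M/D)$.
\end{lemma}

\begin{proof}
Being finite-dimensional over $M$, the domain $E$ is a division ring. The group $G$ acts on both factors, hence on $E$, and $E^N=M \otimes_\ell e^N=M$. Suppose that $g \in G$ acts as conjugation by $u$. Then $g$ is trivial on the central subfield $e$, so $g \in \Gamma_0$. Write $u$ in an $\ell$-basis of $e$. Any non-zero coordinate $u_0 \in M$ satisfies $u_0x=g(x)u_0$ for all $x \in M$. Hence $g=1$.
\end{proof}

\subsection{Function fields}

A {\it function field} over $k$ is a finite separable extension $\ell$ of $k(t)$. Its {\it constant field} is the algebraic closure $k_1$ of $k$ in $\ell$. The extension $k_1/k$ is finite separable, and $\ell/k_1$ is regular. For a field $\kappa \supseteq k_1$, we write $\ell\kappa$ for the field $\ell \otimes_{k_1(t)} \kappa(t)$. A {\it place} $v$ of $\ell$ is a non-trivial valuation which is trivial on $k$, and $\ell_v$ denotes the completion.

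Central simple algebras and central division algebras are understood to be finite-dimensional. The {\it local index} of a central simple $\ell$-algebra $A$ is the least common multiple of the integers $\ind(A \otimes_\ell \ell_v)$, where $v$ runs over all places. It divides $\ind(A)$.

\begin{lemma} \label{lem:bound}
Let $B$ be an associative unital $k(t)$-algebra of dimension $n \geq 1$, with a basis whose structure constants are polynomials of degree at most $d$. If $B$ is not a division ring, it has a non-zero non-invertible element whose coordinates are polynomials of degree at most $(n-1)d$.
\end{lemma}

\begin{proof}
Let $B_i$ be the $k$-space of elements whose coordinates are polynomials of degree at most $i$, with $B_{-1}=0$. Let $I$ be a non-zero proper left ideal. Choose $x \neq 0$ in $I \cap B_m$, with $m$ minimal. Elements of $B_i$ which are $k$-linearly independent modulo $B_{i-1}$ are $k(t)$-linearly independent. Hence each quotient $(I \cap B_i)/(I \cap B_{i-1})$ has dimension at most $n-1$. For $j=(n-1)d$, we get
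$$\dim_k (I \cap B_{m+j+d}) \leq (n-1)(j+d+1) < n(j+1) = \dim_k B_j.$$
The map $y \mapsto yx$ from $B_j$ to $I \cap B_{m+j+d}$ therefore has a non-zero kernel.
\end{proof}

\subsection{Ultrapowers}

Once an ultrafilter is fixed, a star denotes the corresponding ultrapower. We have $k^*(t) \subseteq k(t)^*$, and $B^*=B \otimes_{k(t)} k(t)^*$ for every finite-dimensional $k(t)$-algebra $B$. The extension $k(t)^*/k^*(t)$ is known to be regular (see \cite{DS84}). Here is a non-commutative counterpart:

\begin{lemma} \label{lem:ultra}
If $B$ is a finite-dimensional division algebra over $k^*(t)$, then $B \otimes_{k^*(t)} k(t)^*$ is a division ring.
\end{lemma}

\begin{proof}
After scaling a basis, we may assume that the structure constants lie in $k^*[t]$, and have degree at most $d$, say. Then $B \otimes_{k^*(t)} k(t)^*$ is an ultraproduct of $k(t)$-algebras as in Lemma \ref{lem:bound}, with fixed $n$ and $d$. If it is not a division ring, then almost none of these is. The elements provided by Lemma \ref{lem:bound} then define a non-zero non-invertible element of the ultraproduct. As their degrees are bounded, this element lies in $B$, a contradiction.
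\end{proof}

\section{The index of an algebra over a function field} \label{sec:index}

In this section, we express the gap between the index and the local index as a question about rational points on a smooth variety. The use of moduli of modules for index problems is classical (see \cite{Lie08, KL08}). We give a direct argument, which allows ramified algebras and imperfect constant fields. Part 2) below refines Efrat's Hasse principle for Brauer classes over perfect PAC fields \cite{Efr01}.

\begin{proposition} \label{prop:index}
Let $\ell$ be a function field with constant field $k$, and $A$ a central simple $\ell$-algebra of degree $n$. Let $r$ be a divisor of $n$ which is a multiple of the local index of $A$.

\noindent
{\rm 1)} Let $\kappa/k$ be a field extension such that $\ind(A \otimes_\ell \ell\kappa)$ divides $r$. If $\ind(A)$ does not divide $r$, there is a smooth $k$-scheme $X$ of finite type with $X(\kappa) \neq \emptyset$ and $X(k)=\emptyset$.

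\noindent
{\rm 2)} If $k$ is PAC, then $\ind(A)$ divides $r$. In other words, the index equals the local index.
\end{proposition}

\begin{proof}
{\it Step 1: admissible modules.} Choose a non-empty open set $U \subsetneq \Pp^1_k$ over which $\ell$ defines a finite \'etale cover $C \to U$, and $A$ extends to an Azumaya algebra on $C$. Let $v \in \Pp^1_k \setminus U$. By the hypothesis on $r$, the algebra $A_v=A \otimes_{k(t)} k(t)_v$ has an idempotent $\epsilon_v$ such that $A_v\epsilon_v$ is free of rank $nr$ over $\ell \otimes_{k(t)} k(t)_v$. Choose an $\widehat{\cO}_v$-order $\Lambda_v$ of $A_v$ containing $\epsilon_v$. A lattice in a $k(t)$-vector space can be prescribed at finitely many completions. Hence these data glue to a sheaf of algebras $\cA$ on $\Pp^1_k$, which is a vector bundle with generic fibre $A$.

For a field $k' \supseteq k$, call a left $\cA_{k'}$-module {\it admissible} if it is a vector bundle of rank $nr[\ell:k(t)]$ on $\Pp^1_{k'}$, and if its completion at each point $v'$ above a point $v \notin U$ is isomorphic to $\Lambda_v \epsilon_v \otimes \widehat{\cO}_{v'}$. Such a module is locally projective over $\cA_{k'}$. This is clear at the points $v'$, and it holds over $U$ because $\cA|_U$ is a separable $\cO_U$-algebra.

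If $\ind(A \otimes_\ell \ell k')$ divides $r$, then an admissible module exists. Indeed, $A \otimes_\ell \ell k'$ has a module $V$ of dimension $nr$ over $\ell k'$. At each $v'$, the modules $V \otimes k'(t)_{v'}$ and $A_v \epsilon_v \otimes k'(t)_{v'}$ over the semisimple algebra $A \otimes_{k(t)} k'(t)_{v'}$ are free of the same rank over its centre, so they are isomorphic. It remains to take any $\cA_{k'}$-stable lattice in $V$ and to modify it at the points $v'$.

\vspace{1mm}

{\it Step 2: smoothness.} Given integers $m$ and $q$, set $\cF=\cA(-m)^{q}$. Let $Q$ be the scheme of those $\cA$-module quotients $\cM$ of $\cF$ which are flat over the base, have rank $nr[\ell:k(t)]$, and satisfy $\chi(\cM(m))=q$. It is a closed subscheme of a Quot scheme of $\Pp^1_k$. Let $X$ be its smooth locus. The generic fibre of a $k$-point of $Q$ is an $A$-module of dimension $nr$ over $\ell$. Thus
\begin{equation} \label{eq:point}
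X(k) \neq \emptyset \quad \Longrightarrow \quad \ind(A) \text{ divides } r.
\end{equation}

Let $\cM$ be admissible over $k'$, with $\cM(m)$ globally generated and $q=h^0(\cM(m))$. As we are on $\Pp^1$, we have $H^1(\cM(m))=0$. Any basis of $H^0(\cM(m))$ defines a surjection $\cF_{k'} \to \cM$, that is, a $k'$-point of $Q$. We claim that this point lies in $X$.

We use the infinitesimal criterion. Let $R' \to R$ be a surjection of local Artinian $k'$-algebras with residue field $k'$, whose kernel is one-dimensional. Let $\cF_R \to \cM_R$ be a deformation of our point. On a small affine open set, $\cM$ is projective. By lifting an idempotent, we lift it there to a projective $\cA_{R'}$-module $\mathcal{P}$. Nakayama's lemma and flatness give $\mathcal{P} \otimes R \cong \cM_R$, and the surjection lifts to $\cF_{R'} \to \mathcal{P}$. So lifts exist locally. They form a torsor under $\mathcal{H}om_{\cA}(\cK,\cM)$, where $\cK=\ker(\cF_{k'} \to \cM)$. Since $\cK$ is locally a direct summand of $\cF_{k'}$, this sheaf is a quotient of $\mathcal{H}om_{\cA}(\cF_{k'},\cM)=\cM(m)^q$. Its $H^1$ therefore vanishes, and a global lift exists. This proves the claim.

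With $k'=\kappa$ and $m$ large, Step 1, the claim and \eqref{eq:point} give 1).

\vspace{1mm}

{\it Step 3: proof of} 2). By Tsen's theorem and Step 1, there is an admissible module $\cM$ over $\overline{k}$. It is defined over a finite extension of $k$. Hence its conjugates under $\Aut(\overline{k}/k)$ fall into finitely many isomorphism classes $\cM_1, \dots, \cM_c$. These are admissible and have the same Euler characteristic. By weak approximation, there is an $A$-linear isomorphism between the generic fibres of $\cM_i$ and $\cM$ which identifies the two modules at all points outside $U$. We may then view every $\cM_i$ as a submodule of $\cM'=\cM(\Delta)$, for one large divisor $\Delta$ supported in $U_{\overline{k}}$. The quotients $\cM'/\cM_i$ are supported in $U_{\overline{k}}$, and they all have the same dimension.

The curve $C_{\overline{k}}$ is smooth and irreducible, and our Azumaya algebra is split on it. By Morita equivalence, the submodules of $\cM'$ with a quotient of this dimension supported in $U_{\overline{k}}$ correspond to the subsheaves of a fixed finite colength in a vector bundle on $C_{\overline{k}}$. These are parametrized by an irreducible variety $T$. Indeed, each is reached by a chain of modifications of colength one, and each modification amounts to choosing a point of the curve and a point of a projective space. We obtain a flat family of admissible modules over $T$ which contains every $\cM_i$.

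Choose $m$ such that all members $\mathcal{N}$ of this family have $\mathcal{N}(m)$ globally generated, and set $q=h^0(\mathcal{N}(m))$. The pairs formed by a point of $T$ and a basis of $H^0(\mathcal{N}(m))$ make up an irreducible variety. By Step 2, it maps into one connected component of $X_{\overline{k}}$. This component contains all points defined by bases of the spaces $H^0(\cM_i(m))$, and these points form a set stable under $\Aut(\overline{k}/k)$. Hence the component comes from a geometrically integral component of the smooth scheme $X$. As $k$ is PAC, \eqref{eq:point} concludes the proof.
\end{proof}

\section{Solving finite split embedding problems} \label{sec:main}

We now prove our main result, which contains Theorem \ref{thm:A}:

\begin{theorem} \label{thm:main}
Let $k$ be an ample field, $f$ a function field over $k$, and $D$ a central division algebra over $f$. Let $\alpha : G \to \Gal(M/D)$ be a finite split embedding problem. Assume that one of the following conditions holds:

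\noindent
{\rm 1)} $k$ is henselian, real closed or PAC,

\noindent
{\rm 2)} the index of $M$ equals its local index.

\noindent
Then $\alpha$ has a solution $E$ such that $Z(E)$ and $Z(M)$ have the same constant field.
\end{theorem}

We need two propositions on the commutative problem. In \S\ref{ssec:patch} and \S\ref{ssec:spec}, we fix an ample field $k$, a Galois extension $\ell/f$ of function fields over $k$ with group $\Gamma$, a finite group $G=N \rtimes \Gamma$, and a finite set $S$ of places of $k(t)$.

\subsection{A solution over $k((s))$} \label{ssec:patch}

Set $\hat{k}=k((s))$, and let $\hat{\ell}=\ell \otimes_{k(t)} \hat{k}(t)$ and $\hat{f}=f \otimes_{k(t)} \hat{k}(t)$. These are subfields of $\ell((s))$. The {\it Gauss valuation} of $\hat{k}(t)$ is the restriction of the $s$-adic valuation of $k(t)((s))$. Each place in $S$ extends uniquely to a place of $\hat{k}(t)$ over $\hat{k}$. We call these places and the Gauss valuation the {\it marked} valuations.

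The next result is a variant of \cite[Theorem 4.1]{HS05}, and rests on the same idea of deforming a degenerate cover. We include a proof because we need the Gauss valuation.

\begin{proposition} \label{prop:patch}
The problem $G \to \Gal(\hat{\ell}/\hat{f})$ has a solution $\hat{e}$ with the following property. If a henselian valued field $\omega \supseteq \hat{\ell}$ induces a marked valuation on $\hat{k}(t)$, then $\hat{e}$ embeds into $\omega$ over $\hat{\ell}$.
\end{proposition}

\begin{proof}
We first choose a place $P \notin S$ of $k(t)$ which splits completely in the Galois closure of $\ell/k(t)$. Let $\Phi(t,Y)$ be the minimal polynomial of a non-zero primitive element of this closure, integral over $k[t]$, and let $c=\Phi(t,0)$. Let $b \in k[t]$ be a non-zero multiple of the discriminant of $\Phi$ and of the finite primes in $S$. For $j$ large, $\Phi(t,bct^j)/c$ is a non-constant polynomial congruent to $1$ modulo $b$. By Hensel's lemma, any of its prime factors is a suitable $P$.

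Let $R$ be the coordinate ring of $\Pp^1_k \setminus \{P\}$. The completed local ring at $P$ is of the form $k'[[u]]$, where $k'$ is isomorphic to a finite extension of $k$, and so is ample. Consider the following extensions of $\hat{k}(t)$:
$$\ff_1=\Frac(R[[s]]), \qquad \ff_2=\Frac(k'[[u,s]]), \qquad \ff_0=k'((u))((s)).$$
The local patching theorem of Harbater and Hartmann \cite[\S5]{HH10} asserts that base change is an equivalence
$${\rm Vect}(\hat{k}(t)) \longrightarrow {\rm Vect}(\ff_1) \times_{{\rm Vect}(\ff_0)} {\rm Vect}(\ff_2)$$
between categories of finite-dimensional vector spaces. As it respects tensor products, it also applies to algebras with a group action and to their morphisms.

Since $k'$ is ample, there is a Galois extension $m/k'(x)$ with group $N$ such that $m \subseteq k'((x))$ (see \cite[Main Theorem A]{Pop96} and \cite{HJ98a}). Embed $k'(x)$ into $\ff_2$ by $x \mapsto s/u$. The substitution $s=xu$ embeds $\ff_2$ into $k'(x)((u))$, so $m_2=m \otimes_{k'(x)} \ff_2 \subseteq m((u))$ is a field. On the other hand, $k'((s/u)) \subseteq \ff_0$, so the $N$-Galois algebra $m_2 \otimes_{\ff_2} \ff_0$ is split.

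In the rest of the proof, unadorned tensor products are over $k(t)$. Set
$$e_1=\Ind_\Gamma^G(\ell \otimes \ff_1), \qquad e_2=\Ind_N^G(f \otimes m_2).$$
Then $e_i$ is a $G$-Galois algebra over $f \otimes \ff_i$. We have $e_1^N=\ell \otimes \ff_1$, and $e_1$ is a product of copies of $\ell \otimes \ff_1$, as an algebra over this ring. By the choice of $P$, the $\Gamma$-Galois algebra $\ell \otimes \ff_2$ over $f \otimes \ff_2$ is split, so we may identify it with $e_2^N$. Over $\ff_0$, both $e_1$ and $e_2$ become split $G$-Galois algebras, and hence isomorphic. Since $G \to \Gamma$ is onto, the isomorphism can be chosen to induce the identity of $\ell \otimes \ff_0$.

Patching yields a commutative $\hat{k}(t)$-algebra $\hat{e}$ with a faithful action of $G$, such that $\hat{e}^N=\hat{\ell}$ equivariantly. For any $\hat{k}(t)$-embedding $\hat{\ell} \to \ff_2$, we have $\hat{e} \otimes_{\hat{\ell}} \ff_2 \cong m_2$. Hence $\hat{e}$ is a field, and it is a solution.

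Finally, the completion of $\hat{k}(t)$ at a marked valuation contains $\ff_1$. For the Gauss valuation, this completion is $k(t)((s))$. For the place given by a prime $\mathfrak{p}$ of $R$, it is the fraction field of $\varprojlim_j (R/\mathfrak{p}^j)((s))$, into which $R[[s]]$ injects. By the description of $e_1$, every extension to $\hat{\ell}$ of a marked valuation therefore splits completely in $\hat{e}$. So $\hat{e}$ embeds into the corresponding henselization of $\hat{\ell}$, and hence into $\omega$.
\end{proof}

\subsection{Specialization} \label{ssec:spec}

An ample field $k$ is existentially closed in $\hat{k}$ (see \cite[Proposition 1.1]{Pop96}). Equivalently, $\hat{k}$ has a $k$-embedding into an ultrapower $k^*$. In two cases, we need this embedding to respect valuations. The ring $O$ of the next lemma is a standard tool (see, e.g., \cite{MB12}).

\begin{lemma} \label{lem:embed}
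If $k$ is henselian or real closed, there are a $k$-embedding of $\hat{k}$ into an ultrapower $k^*$ and a henselian valuation ring $O$ of $k^*$ such that $O \cap \hat{k}=k[[s]]$.
\end{lemma}

\begin{proof}
Let $|\cdot|$ be the valuation, written multiplicatively, or the absolute value of the ordering. Let $T$ be a finite subset of $k[[s]] \setminus \{0\}$. By Greenberg's approximation theorem \cite{Gre66}, there is a $k$-morphism $\psi$ from $k[T]$ to the henselization of $k[s]_{(s)}$ which agrees with the inclusion modulo any given power of $s$. We may thus assume that, for $a \in T$, the series $\psi(a)$ is non-zero and has constant term $a(0)$. The $\psi(a)$ are then non-zero functions on an integral curve $V$, \'etale over the $s$-line, and take the values $a(0)$ at some point $o \in V(k)$. By the implicit function theorem for henselian and real closed fields (see \cite[\S7]{PZ78}), $o$ is not isolated in $V(k)$. Evaluation at a suitable nearby point gives a $k$-morphism $\phi_T : k[T] \to k$ such that
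$$\phi_T(a) \neq 0 \quad \text{and} \quad |\phi_T(a)-a(0)|<|c| \qquad \text{for all } a \in T \text{ and } c \in T \cap k.$$

Take an ultrafilter on the set of all $T$ which contains $\{T : a \in T\}$ for each $a$. Then $a \mapsto (\phi_T(a))_T$ embeds $k[[s]]$, and so $\hat{k}$, into $k^*$. Let $O$ be the set of $x \in k^*$ such that $|x| \leq |c|$ for some $c \in k$. It is a coarsening of a henselian valuation ring, or a convex subring of a real closed field. In both cases, it is a henselian valuation ring. By construction, it contains $k[[s]]$ but not $1/s$.
\end{proof}

\begin{proposition} \label{prop:spec}
The problem $G \to \Gal(\ell/f)$ has a solution $e$, with the same constant field as $\ell$, which embeds over $\ell$ into $\ell_v$ for every place $v$ above $S$.

If $k$ is henselian or real closed, and $M$ is a given central division algebra over $\ell$, we may moreover require $M \otimes_\ell e$ to be a division ring.
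\end{proposition}

\begin{proof}
For the second assertion, write $M=\bigotimes_p M_p$, where $M_p$ is a division algebra whose degree is a power of the prime $p$. Call $p$ {\it local} if $M_p \otimes_\ell \ell_v$ is a division ring for some place $v$. We enlarge $S$ so that, for each local $p$ dividing the degree of $M$, one such place lies above $S$.

Take $\hat{e}$ from Proposition \ref{prop:patch}. Fix a $k$-embedding $\hat{k} \subseteq k^*$, chosen as in Lemma \ref{lem:embed} if $k$ is henselian or real closed. Let $k_1$ be the constant field of $\ell$.

\vspace{1mm}

{\it Step 1: the first assertion.} We have $\hat{e} \subseteq \ell((s))$. A finite extension of $k_1((s))$ inside $\ell((s))$ has ramification index $1$ and residue field $k_1$, so it is trivial. Hence $\hat{e}$ is regular over $k_1((s))$. As $k_1((s)) \otimes_{\hat{k}} k^*=k_1^*$ is a field,
$$e'=\hat{e} \otimes_{\hat{k}(t)} k^*(t)$$
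is a field, regular over $k_1^*$. By Lemma \ref{lem:ultra}, $e''=e' \otimes_{k^*(t)} k(t)^*$ is a field too. It is a solution to $G \to \Gal(\ell^*/f^*)$. Its multiplication, its $G$-action and the inclusion of $\ell^*$ are described by finitely many elements of $f^*$. By \L o\'s's theorem, $e''$ is the ultraproduct of a family $(e_i)_i$ of solutions to $G \to \Gal(\ell/f)$. We show that almost every $e_i$ is suitable.

The extension $e'/k_1^*(t)$ is defined by an absolutely irreducible polynomial in $k_1^*[t,Y]$. In bounded degree, absolute irreducibility is an elementary property. Hence almost every $e_i$ has constant field $k_1$. Next, let $v$ be a place of $\ell$ above $S$. The valued field $(\ell_v)^*$ is henselian and contains $\hat{\ell}$. Its valuation is trivial on $k^*$, so it induces a marked valuation on $\hat{k}(t)$. Thus $e''=\hat{e} \otimes_{\hat{\ell}} \ell^*$ embeds into $(\ell_v)^*$ over $\ell^*$, and almost every $e_i$ embeds into $\ell_v$ over $\ell$.

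\vspace{1mm}

{\it Step 2: the second assertion.} It suffices to show, for each $p$ dividing the degree of $M$, that $M_p \otimes_\ell e_i$ is a division ring for almost all $i$. If $p$ is local, this follows from Step 1. Assume that $p$ is not local. Set $A=M_p$ and $r=\deg(A)/p$, so that the local index of $A$ divides $r$.

Let $\kappa$ be the residue field of $O$. The ring $O_1=k_1 \otimes_k O$ is finite \'etale over $O$ and is contained in the field $k_1^*$. Hence it is a henselian local ring, with residue field $\kappa_1=k_1 \otimes_k \kappa$. We claim that
$$A \otimes_{k(t)} \kappa(t)=A \otimes_\ell \ell\kappa_1$$
is a division ring. Otherwise, its index divides $r$. Proposition \ref{prop:index} then gives a smooth $k_1$-scheme $X$ of finite type with $X(\kappa_1) \neq \emptyset$ and $X(k_1)=\emptyset$. By Hensel's lemma, $X$ has a point over $O_1 \subseteq k_1^*$, hence a point over $k_1$. This contradiction proves the claim.

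Now extend the valuation of $O$ to $k^*(t)$ by taking the minimum over the coefficients of a polynomial, and let $\omega$ be the henselization. The valuation of $\omega$ is trivial on $k(t)$, has residue field $\kappa(t)$, and induces the Gauss valuation on $\hat{k}(t)$. If $xy=0$ for non-zero $x,y \in A \otimes_{k(t)} \omega$, we can scale $x$ and $y$ so that they have integral coordinates and non-zero reductions, contradicting the claim. So $A \otimes_{k(t)} \omega$ is a division ring.

In particular, $\omega'=\ell \otimes_{k(t)} \omega$ is a field, and it is henselian, being finite over $\omega$. By Proposition \ref{prop:patch}, $\hat{e}$ embeds into $\omega'$ over $\hat{\ell}$. Hence so does $e'$, and $A \otimes_\ell e' \subseteq A \otimes_\ell \omega'=A \otimes_{k(t)} \omega$ has no zero divisors. It is thus a finite-dimensional division algebra over $k^*(t)$. By Lemma \ref{lem:ultra}, $A \otimes_\ell e''$ is a division ring. As it is the ultraproduct of the rings $A \otimes_\ell e_i$, we are done.
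\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Set $\ell=Z(M)$ and $\Gamma=\Gal(M/D)=\Gal(\ell/f)$, and write $G=N \rtimes \Gamma$. By Lemma \ref{lem:central}, we need a solution $e$ to $G \to \Gal(\ell/f)$, with the same constant field as $\ell$, such that $M \otimes_\ell e$ is a division ring. If $k$ is henselian or real closed, this is Proposition \ref{prop:spec}. If $k$ is PAC, then so is the constant field of $\ell$, and condition 2) holds by Proposition \ref{prop:index}.

Assume 2). Choose $S$ such that $\ind(M)$ is the least common multiple of the $\ind(M \otimes_\ell \ell_v)$ for $v$ above $S$, and take $e$ from the first assertion of Proposition \ref{prop:spec}. Each of these integers divides $\ind(M \otimes_\ell e)$, which therefore equals $\ind(M)$. \qed

\vspace{2mm}

Recall that a {\it weak solution} is defined like a solution, with a monomorphism $\Gal(E/D) \to G$ in place of an isomorphism. For an automorphism $\sigma$ of $H$, we write $H(t,\sigma)$ for the division ring of fractions of the polynomial ring $H[t,\sigma]$, in which $ta=\sigma(a)t$.

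\begin{corollary}
Let $D$ be a central division algebra over a function field over a henselian, real closed or PAC field. A finite embedding problem over $D$ has a solution if and only if it has a weak solution. In particular, every finite group is a Galois group over $D$.

This applies to $D=H(t,\sigma)$ if $H$ is finite-dimensional over its centre $h$, the restriction of $\sigma$ to $h$ has finite order, and $h^{\langle \sigma \rangle}$ is henselian, real closed or PAC.
\end{corollary}

\begin{proof}
By \cite[proposition 5.2]{BDL22}, a weak solution to $\alpha$ provides a split problem over $D$, each solution of which yields a solution to $\alpha$. It remains to apply Theorem \ref{thm:main}. In the last situation, $H(t,\sigma)$ is finite-dimensional over its centre, which is a rational function field over $h^{\langle \sigma \rangle}$ (see \cite[Theorem 1.1.22]{Jac96}).
\end{proof}

\begin{remark}
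If $M=L(t)$, then $M$ becomes the division ring $L((t))$ at the place $t=0$, so condition 2) holds. Hence Theorem \ref{thm:main} contains \cite[th\'eor\`eme 1.2]{BDL22}.
\end{remark}

\section{About the hypothesis on the centre} \label{sec:prc}

In this section, $H$ is a non-commutative central division algebra over a PRC field $h$. Algebraic extensions of $h$ are PRC (see \cite{Pre81}). Those with no ordering are thus PAC, and have trivial Brauer group. It follows that $h$ has an ordering, and that $H$ is a quaternion algebra, since $h(\sqrt{-1})$ splits it. Let $Q$ be the associated conic.

\begin{theorem} \label{thm:prc}
Let $M/H(t)$ be a Galois extension with finite group $\Gamma$, and set $\ell=Z(M)$. The following conditions are equivalent:

\noindent
{\rm i)} every finite split embedding problem $G \to \Gal(M/H(t))$ has a solution,

\noindent
{\rm ii)} the problem $(\Zz/2\Zz) \wr \Gamma \to \Gal(M/H(t))$ given by the regular wreath product has a solution,

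\noindent
{\rm iii)} $H \otimes_h \ell_v$ is a division ring for some place $v$ of $\ell$.
\end{theorem}

We need the following lemma, in which constant morphisms have degree $0$.

\begin{lemma} \label{lem:parity}
Let $Y$ be a smooth projective geometrically integral curve of genus $g$ over a finite extension $h'$ of $h$.

\noindent
{\rm 1)} Let $n$ be an integer. Assume that, for every real closure $\rr$ of $h'$, there is a morphism $Y_\rr \to Q_\rr$ of degree congruent to $n$ modulo $2$. Then $h'(Y)$ splits $H$.

\noindent
{\rm 2)} If a real closure $\rr$ of $h'$ does not split $H$, every morphism $Y_\rr \to Q_\rr$ has degree congruent to $g+1$ modulo $2$.
\end{lemma}

\begin{proof}
A morphism $Y_\rr \to Q_\rr$ amounts to a left $H \otimes_h \cO_{Y_\rr}$-module $\cE$, which is a vector bundle of rank $2$, together with a section generating this module. Over $\overline{\rr}$, we have $\cE=\cL \oplus \cL$, where $\cL$ is a line bundle whose degree is that of the morphism. A section generates $\cE$ if and only if its two components have no common zero.

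1) Fix $d>2g$ with $d \equiv n \pmod 2$, and let $X$ be the $h'$-scheme of morphisms $Y \to Q_{h'}$ of degree $d$. Geometrically, $X$ is a non-empty open subset of a projective bundle over ${\rm Pic}^d(Y)$. Hence it is smooth and geometrically integral. Given $\rr$, take the module $\cE$ provided by the hypothesis. The curve $Y_\rr$ has a divisor of degree $2$. After twisting $\cE$ by a multiple of it, we may assume that $\deg(\cL)=d$, so that $\cL$ has no base points. The generating sections then form a non-empty Zariski open subset of the affine space $H^0(\cE)$, which has an $\rr$-point. Thus $X(\rr) \neq \emptyset$ for all $\rr$. As $h'$ is PRC, we get $X(h') \neq \emptyset$, and $Q$ has a point over $h'(Y)$.

2) The cohomology groups of $\cE$ are vector spaces over the division ring $H \otimes_h \rr$. Hence $4$ divides $\chi(\cE)=2(\deg(\cL)+1-g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:prc}]
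As $M=H \otimes_h \ell$, the implication iii) $\Rightarrow$ i) follows from Theorem \ref{thm:main}, and i) $\Rightarrow$ ii) is clear. Assume that iii) fails. Let $h_1$ be the constant field of $\ell$, and $C$ the smooth projective $h_1$-curve with function field $\ell$. Then $\ell \neq h_1(t)$, since $H \otimes_h h_1((t))$ is a division ring. We also have:
\begin{equation} \label{eq:witt}
\text{for every real closure $\rr$ of $h_1$ which does not split $H$, there is a morphism $C_\rr \to Q_\rr$.}
\end{equation}
Indeed, a point of $C(\rr)$ would give a place $v$ with $\ell_v \subseteq \rr((u))$, and iii) would hold. So $C(\rr)=\emptyset$. By Witt's theorem, extended to real closed fields by Pfister (see \cite[Chapter XI]{Lam05}), $-1$ is then a sum of two squares in $\rr(C)$. This field therefore splits $H \otimes_h \rr=(-1,-1)_\rr$.

Suppose that the problem in ii) has a solution $E$, and let $N=(\Zz/2\Zz)^\Gamma$ be its kernel. We have $E=H \otimes_h e$, where $e=Z(E)$. Let $h_2$ be the constant field of $e$, and $Y$ the corresponding smooth projective $h_2$-curve. The subgroup $G'=\Gal(e/h_2(t))$ is normal in the wreath product. It is not contained in $N$, because $\ell \neq h_1(t)$. Since $N$ is its own centralizer, we get $\{1\} \neq [G',N] \subseteq G' \cap N$. Hence the cover $Y \to C_{h_2}$, whose degree is $|G' \cap N|$, has even degree.

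Let $\rr$ be a real closure of $h_2$. If it splits $H$, there is a constant morphism $Y_\rr \to Q_\rr$. Otherwise, \eqref{eq:witt} gives a morphism $Y_\rr \to C_\rr \to Q_\rr$ of even degree. By Lemma \ref{lem:parity}, the field $e$ splits $H$. This is impossible, as $E$ is a division ring.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The case $H=h$ is Pop's theorem, so we keep the assumptions of this section.

Assume $H=(-1,-1)_h$, so that no real closure splits $H$. If iii) failed for some $M$, then \eqref{eq:witt} and Lemma \ref{lem:parity}, with $Y=C$ and $n=g+1$, would show that $\ell$ splits $H$. But $M=H \otimes_h \ell$ is a division ring. Hence iii) always holds, and so does (P).

Assume now that $H \not\cong (-1,-1)_h$, and set $\ell=h(t,\sqrt{-1-t^2})$. This is the function field of the conic of $(-1,-1)_h$, so the only non-zero Brauer class of $h$ that it splits is the class of $(-1,-1)_h$ (see \cite[Theorem 5.4.1]{GS17}). Thus $M=H \otimes_h \ell$ is a division ring, Galois over $H(t)$ with group $\Zz/2\Zz$. The residue field of a place $v$ of $\ell$ has no ordering. Hence it splits $H$, and so does $\ell_v$. By Theorem \ref{thm:prc}, the split problem $(\Zz/2\Zz) \wr (\Zz/2\Zz) \to \Gal(M/H(t))$ has no solution.
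\end{proof}

\section{About the hypothesis on the dimension} \label{sec:infinite}

In this last section, we prove Theorem \ref{thm:C}. Division rings may now have any dimension over their centres.

\subsection{Existence of geometric solutions}

Let $L/H$ be an outer Galois extension with finite group $\Gamma$. Let $\tau$ be an automorphism of $L$ commuting with $\Gamma$, and $\sigma$ its restriction to $H$. Then $\Gamma$ acts on $L(t,\tau)$, fixing $t$, and we assume that this action is outer. If $\tau={\rm id}_L$, this is automatic, as one sees from the lowest coefficient of a conjugating element in $L((t))$.

Under this assumption, $L(t,\tau)/H(t,\sigma)$ is Galois with group $\Gamma$. Indeed, the right $H(t,\sigma)$-span of $L$ has dimension at most $|\Gamma|$. Left multiplication by a non-zero element of $L[t,\tau]$ maps this span injectively, hence bijectively, to itself. So the span is $L(t,\tau)$, and a comparison of degrees gives $L(t,\tau)^\Gamma=H(t,\sigma)$.

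\begin{theorem} \label{thm:twisted}
In this situation, let $G=N \rtimes \Gamma$ be a finite group. Let $\ell_0$ be a $\Gamma$-stable subfield of $Z(L)$, fixed pointwise by $\tau$. Assume that the following three conditions hold:

\noindent
{\rm 1)} some positive power of $\tau$ is inner,

\noindent
{\rm 2)} $k_0=\ell_0^\Gamma$ is ample,

\noindent
{\rm 3)} every element of $\Gamma$ acting trivially on $\ell_0$ centralizes $N$.

\noindent
Then $G \to \Gal(L(t,\tau)/H(t,\sigma))$ has a solution.
\end{theorem}

\begin{proof}
We follow the method of \cite{Beh21}. Let $\tau^m$ be conjugation by $u$. The elements $\tau^j(u)$ are central multiples of $u$, and $\tau^m(u)=u$. Hence $u'=u\tau(u)\cdots\tau^{m-1}(u)$ is fixed by $\tau$, and $u'^{-1}t^{m^2}$ is central. The product of its $\Gamma$-conjugates is a central monomial $z=ct^n$ fixed by $\Gamma$, with $n \geq 1$. By Proposition \ref{prop:spec}, the problem $N \rtimes \Gal(\ell_0/k_0) \to \Gal(\ell_0(z)/k_0(z))$ has a solution $e \subseteq \ell_0((z))$.

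The elements $bt^j$, with $b$ in an $\ell_0$-basis of $L$ and $0 \leq j<n$, form a basis of $L[t,\tau]$ over $\ell_0[z]$. Comparing coefficients shows that they remain linearly independent over $\ell_0((z))$ in the twisted Laurent series ring $L((t,\tau))$. After clearing denominators, we deduce that multiplication
$$L(t,\tau) \otimes_{\ell_0(z)} \ell_0((z)) \longrightarrow L((t,\tau))$$
is an injective ring morphism. So $L(t,\tau) \otimes_{\ell_0(z)} e$ has no zero divisors, and Lemma \ref{lem:central} applies.
\end{proof}

Part 1) of Theorem \ref{thm:C} is the case $\tau={\rm id}_L$ and $\ell_0=Z(L)$. Under the hypotheses of \cite[th\'eor\`eme 4.1]{BDL22}, the assumptions of this subsection hold by \cite[corollaire 3.4 and remarque 3.6]{BDL22}, and $\Gamma$ acts faithfully on the field $\ell_0$ given there. That theorem is thus also a special case.

\subsection{An obstruction}

The converse rests on the following lemma.

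\begin{lemma} \label{lem:square}
Let $F$ be a division ring with centre $e$, and $q$ a prime. Then $F$ is not a directed union of finite-dimensional $e$-subalgebras whose dimensions are all divisible by $q$ but not by $q^2$.
\end{lemma}

\begin{proof}
Assume that it is. Each of these subalgebras $B$ is a division ring, and $[B:Z(B)]$ is a square. Hence $q$ divides $[Z(B):e]$. Fix one of them, say $B_1$, with an $e$-basis $b_1, \dots, b_n$. The $(F \otimes_e F^{\rm op})$-module $F$ is simple, with endomorphism ring $e$. By the density theorem, there are finitely many $c_{i\nu}, d_{i\nu} \in F$ such that $\sum_\nu c_{i\nu} b_j d_{i\nu}=\delta_{ij}$ for all $i$ and $j$. Choose $B_2$ in the family containing $B_1$ and all these elements. Then the $b_j$ are linearly independent over $Z(B_2)$. So $B_1 \otimes_e Z(B_2)$ is a division subring of $B_2$, and $q^2$ divides $[B_2:e]$, a contradiction.
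\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}, {\rm 2)}]
Set $G=N \rtimes \Gamma$. Let $E$ be a geometric solution, $e$ its centre, and $G_0$ the kernel of the action of $G$ on $e$. We first show that $N_0=N \cap G_0$ is trivial.

We have $e^N=Z(L(t))=\ell(t)$. The simple ring $L(t) \otimes_{\ell(t)} e$ embeds into $E^{N_0}$, and both have dimension $[N:N_0]$ over $L(t)$. By the hypothesis on $L$, we also have $L(t)=L \otimes_\ell \ell(t)$. Thus $E^{N_0}=L \otimes_\ell e$, and every finitely generated $e$-subalgebra of $E^{N_0}$ has finite dimension prime to $|N|$. As $E$ embeds into a matrix algebra over $E^{N_0}$, its finitely generated $e$-subalgebras are finite-dimensional.

Suppose that a prime $q$ divides $|N_0|$. Let $N_1$ be a subgroup of index $q$ in a Sylow $q$-subgroup of $N_0$. The division ring $F=E^{N_1}$ has centre $e$. Consider the finite-dimensional $N_0$-stable $e$-subalgebras $B$ of $E$ which contain a basis of $E$ over $E^{N_0}$ and a basis of $E$ over $F$. They form a directed family with union $E$. For $i=0,1$, we have $[B:B^{N_i}]=|N_i|$: the upper bound is recalled in \S\ref{ssec:ext}, and the chosen bases give the lower bound. Hence
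$$[B^{N_1}:e]=[N_0:N_1] \cdot [B^{N_0}:e]$$
is divisible by $q$ but not by $q^2$. As $F$ is the directed union of the $B^{N_1}$, this contradicts Lemma \ref{lem:square}.

So the normal subgroups $N$ and $G_0$ meet trivially, and hence commute. The subgroup of $G$ fixing $e^N=\ell(t)$ pointwise equals both $NG_0$ and $N\Gamma_0$. Thus $\Gamma_0 \subseteq N \times G_0$. As above, $|\Gamma_0|=[B:B^{\Gamma_0}]$ for a large enough finite-dimensional $\Gamma_0$-stable $\ell$-subalgebra $B$ of $L$. So $|\Gamma_0|$ is prime to $|N|$. It follows that $\Gamma_0 \subseteq G_0$, and $\Gamma_0$ centralizes $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}, {\rm 3)}]
Let $n \geq 2$, and let $\zeta \in \mathbb{C}$ be a root of unity of order $n$. Set $h_0=\mathbb{C}(a_1,b_1,a_2,b_2,\dots)$, with independent variables, and $h=h_0((s))$. Let $L$ be the tensor product over $h$, for $i \geq 1$, of the symbol algebras defined by
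$$x_i^n=a_i, \qquad y_i^n=b_i, \qquad y_ix_i=\zeta x_iy_i.$$
Over $h_0$, a finite subproduct is a central localization of a skew polynomial ring, hence a division ring. It remains one over $h_0((s))$. So $L$ is a division ring with centre $h$, and it is a directed union of subalgebras whose dimensions are powers of $n$.

Let $\gamma$ be the $h$-automorphism of $L$ which fixes each $x_i$ and multiplies each $y_i$ by $\zeta$. Any element of $L$ commutes with all but finitely many $y_i$, so $\Gamma=\langle \gamma \rangle \cong \Zz/n\Zz$ acts in an outer way. Then $H=L^\Gamma$ has centre $h$, and $\Gamma_0=\Gamma$. By 2), if $\Gamma$ acts non-trivially on a group $N$ of order prime to $n$, the problem $N \rtimes \Gamma \to \Gal(L/H)$ has no geometric solution. It remains to take $n=2$ and $N=\Zz/3\Zz$.
\end{proof}

\subsection{Final remark} \label{ssec:final}

Condition 1) of Theorem \ref{thm:main} does not imply condition 2). Take the henselian field $h=\mathbb{R}((a))$, the quaternion algebra $H=(-1,a)_h$, and $\ell=h(t,\sqrt{-1-t^2})$. As in the proof of Theorem \ref{thm:B}, the ring $M=H \otimes_h \ell$ is a quadratic Galois extension of $H(t)$. Every finite extension of $h$ with no ordering contains $\sqrt{-1}$, so $M$ is split at every place of $\ell$. No condition of complete splitting at places can then keep $M$ a division ring in the way it does for constant problems. Nevertheless, by Theorem \ref{thm:A}, every finite split embedding problem $G \to \Gal(M/H(t))$ has a solution. If $\mathbb{R}((a))$ is replaced by $\Qq^{\rm tr}$ and $a$ by $\sqrt{2}$, the same formulas give the unsolvable dihedral problem of the introduction.

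\end{document}
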